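# Mobiles for Eulerian maps with blocked edges: a proof by gluing fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bijection of Bouttier, Di Francesco and Guitter between pointed planar Eulerian maps with blocked edges and well-labeled mobiles. Any graph obeying the local rules of a mobile, whether or not it is a tree, determines a unique gluing of polygons, which is found one label at a time. Euler's formula then matches trees with planar maps having a single origin. We deduce the recursion relations for the generating functions, the description of the inverse by successors, and an extension to all genera.

## 1. Introduction

Tutte's census of planar maps [1], and the matrix integrals that brought maps into statistical physics [2], produced unexpectedly simple generating functions. Bijections with trees explain this simplicity. Those descending from the work of Cori and Vauquelin [3] and Schaeffer [4] label each vertex by its distance from an origin, and rebuild the map from a tree carrying these labels. Bouttier, Di Francesco and Guitter extended this coding to Eulerian maps with arbitrary face valences, and named the resulting trees *mobiles* [5]. In Ref. [6] they allowed some edges to be *blocked*, that is, ignored when distances are measured. This gave a common treatment of forests, hard particles and Ising spins on random maps.

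The proof in Refs. [5,6] has four parts. One first shows that the mobile has no cycle, by examining the smallest label on a hypothetical cycle. One then builds a map from a mobile by joining corners and flags to their successors along the contour, and checks that these chords do not cross. Finally one verifies that each of the two compositions is the identity; for these two steps Ref. [6] refers to Ref. [5].

Chapuy [7], following Ref. [8], gave another argument for the first part, valid in all genera for maps without blocked edges, and kept the other three. Bernardi and Fusy [9] gave a second proof of the blocked-edge bijection. They orient the map canonically and specialize a master bijection for oriented hypermaps, whose inverse is a parenthesis matching along a contour. Without blocked edges, the bijection has also been recovered from fractional orientations [10], and its enumerative content from the slice decomposition [11].

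Our purpose is to replace the four parts by one lemma and a count of vertices and edges. The idea is to give up planarity until the last step. Once maps may lie on any oriented surface and mobiles may be arbitrary graphs, the construction is a triangular substitution, inverted by working down from the largest label. Uniqueness of the inverse forces a connected map to have a connected mobile, and Euler's formula does the rest. The proof of the bijection uses no argument about the inside of a cycle, no contour and no non-crossing matching.

The bijection and the tree decomposition of section 2.5 are those of Refs. [5,6], and the Euler count already appears there. Other ingredients also have precedents. Polygons are grown from the vertices of a mobile in Ref. [9]. Our fans are the pieces obtained by splitting a vertex at its incoming edges, an operation used by Bernardi [12] and by Bernardi and Chapuy [13]; the original proof of Ref. [3] also works with permutations and a splitting operation. Labelings with several local minima come from Miermont [14], see also Ref. [15]. What is new, to our knowledge, is the inversion level by level with no topological hypothesis, and the deduction of the tree property from its uniqueness.

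Section 2 contains the proof. We fix the definitions in section 2.1, then recall the construction and state the theorem in section 2.2. The construction is inverted in section 2.3, planarity is restored in section 2.4, and the generating functions are obtained in section 2.5. Section 3 shows that the inverse agrees with the successor rule of Ref. [6], and section 4 concludes. Appendix A treats higher genus.

## 2. Gluing maps from mobiles

We use only the following standard facts [16]. Gluing the sides of finitely many oriented polygons in pairs, compatibly with their orientations, gives a map on a closed oriented surface. If this map is connected, with $V$ vertices, $E$ edges and $F$ faces, then $V-E+F=2-2h$, where the genus $h\ge 0$ vanishes exactly for the sphere. A connected graph is a tree exactly when it has one more vertex than it has edges.

All maps below have at least one edge. Loops and multiple edges are allowed.

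### 2.1. Blocked edges and labels

Take finitely many black and white polygons. Direct the sides clockwise around the black ones and counterclockwise around the white ones. An *Eulerian map* is obtained by pairing the white sides with the black sides and gluing each pair, tail to tail and head to head. It need not be connected. We call it *planar* if its surface is a single sphere.

Each corner of a polygon has an incoming side and an outgoing side. Since every edge has its black face on the right, we have the following rule.

> **(S)** Turning clockwise around a vertex, one sweeps a white corner from its incoming side to its outgoing side, and a black corner from its outgoing side to its incoming side.

Some edges may be declared *blocked*. A path is *allowed* if it follows unblocked edges in their direction. The objects of Ref. [6], which we call *pointed maps*, are the planar Eulerian maps with blocked edges and with an origin vertex from which every vertex can be reached by an allowed path. The *distance* of a vertex is the least length of such a path.

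We shall work in a larger class. A *labeled map* is an Eulerian map with blocked edges, not necessarily planar, with an integer label on each vertex, such that the label increases by at most $1$ along each unblocked edge. An unblocked edge from label $n-1$ to label $n$ is *rising*, of *level* $n$. A *source* is a vertex which is not the head of any rising edge. A vertex of smallest label is always a source.

*The labels are the distances from a vertex $o$ if and only if $o$ is the only source and has label $0$.*

Indeed, distances increase by at most $1$ along unblocked edges, and the last edge of a shortest allowed path is rising, so no vertex other than $o$ is a source. Conversely, let $o$ be the only source, with label $0$, and let $v$ have label $n$. Following rising edges backwards from $v$ lowers the label at each step, so it ends at $o$ and yields an allowed path of length $n$. No allowed path from $o$ to $v$ is shorter, since each step gains at most $1$.

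Pointed maps are therefore the planar labeled maps with one source and smallest label $0$.

### 2.2. From labeled maps to mobiles

Given a labeled map $M$, we draw a graph $\Phi(M)$ on its surface by the rules of Ref. [6].

1. Put a white or black vertex in each face, according to its color. Keep the vertices of $M$ which are not sources, with their labels.
2. Across each non-rising edge $e$, draw a *flagged edge* joining the two face vertices. On each side it carries a flag showing the label of the end of $e$ on that side. It is *marked* if $e$ is blocked.
3. For each rising edge $e$, draw a *spoke* from the vertex in its white face to the head of $e$, arriving in the white corner whose incoming side is $e$.

We retain only this decorated graph and the clockwise order of the edges at each vertex.

Say that an edge *reads* $(a,b)$ at a white or black vertex if its flags are $a$ and then $b$, clockwise around that vertex. A flagged edge reading $(a,b)$ at one end reads $(b,a)$ at the other. By convention, a spoke to a vertex labeled $n$ reads $(n,n-1)$ at its white end. The following local rules hold.

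- **(R1)** An unmarked flagged edge reads $(a,b)$ with $a\le b$ at its white end.
- **(R2)** At a white vertex, if an edge reads $(a,b)$ and the next one clockwise reads $(c,d)$, then $c=b$.
- **(R3)** At a black vertex, in the same situation, $c\ge b$.

To see this, go clockwise around a white face. Each side is traversed from head to tail, and its edge in $\Phi(M)$ reads the labels of the head and of the tail. This gives (R1) and (R2). Around a black face, two consecutive flagged edges are separated by $c-b$ rising sides, which gives (R3). A face cannot have only rising sides, so $\Phi(M)$ has no isolated vertex.

We define the *valence* of a white vertex as its degree, and that of a black vertex as its degree plus the sum of its gaps $c-b$. In both cases it is the number of sides of the face.

A *premobile* is a finite nonempty graph without isolated vertices, with a cyclic order of the edges at each vertex, of the following kind. Its vertices are white, black or labeled by integers. Its edges are flagged edges, marked or not, between a white and a black vertex, and spokes between a white and a labeled vertex. It obeys (R1)–(R3).

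A *mobile* is a premobile which is a tree, hence a plane tree. It is *positive* if its vertex labels are at least $1$ and its flags at least $0$. It is *well-labeled* if, in addition, some vertex has label $1$ or some flag has label $0$. These are the mobiles of Ref. [6], whose main result is the following.

> **Theorem.** *The construction $\Phi$, applied with the distance labels, is a bijection from pointed maps to well-labeled mobiles. Faces correspond to vertices of the same color and valence, and vertices at distance $n\ge1$ to vertices labeled $n$. Blocked edges correspond to marked edges, rising edges to spokes, and the remaining edges to unmarked flagged edges.*

### 2.3. Inverse construction

> **Gluing lemma.** *Every premobile $T$ equals $\Phi(M)$ for exactly one labeled map $M$.*

*Proof.* We build $M$ and observe that each step is forced.

*The polygons.* By section 2.2, the faces of $M$ and the labels of their corners must be as follows.

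- A white vertex gives a white polygon with one side for each edge, in the same cyclic order. An edge reading $(a,b)$ gives a side with head $a$ and tail $b$. This is consistent by (R2).
- A black vertex gives a black polygon in the same way, except that an edge reading $(a,b)$ gives a side with tail $a$ and head $b$. If the next edge reads $(c,d)$, we insert $c-b$ further sides $b\to b+1\to\cdots\to c$, as (R3) permits.

Each flagged edge designates a white side and a black side with the same tail label and the same head label. These must be glued, into an edge which is blocked exactly when the flagged edge is marked. If this edge is unblocked, (R1) shows that the label does not increase along it.

Call the other sides *free*. Each goes from $n-1$ to $n$ for some $n$, its level. The white free sides correspond to the spokes of $T$, and we draw each spoke to the corner at the head of its side. The free sides must form the rising edges of $M$, so they must be glued in pairs of equal level.

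Any such pairing gives a labeled map $M$ for which $\Phi(M)$ agrees with $T$ at all white and black vertices. Hence $\Phi(M)=T$ exactly when the following holds for every $n$.

> **(C$_n$)** The spokes of level $n$ are grouped into vertices, and cyclically ordered around them, as in $T$.

*The fans.* We treat the levels in decreasing order. Suppose that the free sides of levels greater than $n$ have been glued, and no other free sides. The gluings made so far assemble the corners labeled $n$ into closed *rings* and open chains. We call these chains the *fans* of level $n$.

An unglued side touches a corner labeled $n$ only if it is a free side of level $n$, and then it is the incoming side of that corner. By (S), each fan, swept clockwise, thus begins at a white free side of level $n$ and ends at a black one. Every free side of level $n$ occurs exactly once in this way. In particular, *each fan contains exactly one spoke*, in its first corner, and the rings contain none.

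To glue the free sides of level $n$ is therefore to choose, for each fan, the fan that follows it clockwise. Any permutation of the fans may be chosen. Its cycles become the non-source vertices labeled $n$, with their spokes in clockwise order, and the gluings at lower levels do not touch these corners. So exactly one choice satisfies (C$_n$):

> *The fan containing a given spoke is followed by the fan containing the next spoke clockwise around the same labeled vertex of $T$.*

By descending induction, exactly one pairing of the free sides satisfies all the conditions (C$_n$). ∎

The proof keeps track of the individual edges of $T$ and makes no choice. It therefore gives a bijection between isomorphism classes, with or without a distinguished edge.

As an example, let $T$ be the path whose vertices are black, white, labeled $1$, white, black, with both flagged edges unmarked and reading $(0,1)$ at their white ends. The four polygons are digons, and the flagged edges glue them in two pairs. Each pair provides one fan of level $1$. Closing each fan on itself would give two vertices labeled $1$. Since $T$ has only one, each fan must follow the other. The result is the planar map with two vertices joined by four edges of alternating directions.

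### 2.4. Trees and planarity

Let $M$ be a labeled map and $T=\Phi(M)$.

First, *$M$ is connected if and only if $T$ is.* If $T$ is connected, so is $M$, because $T$ is drawn on the surface and has a vertex in every face. Suppose instead that $T$ is a disjoint union $T_1\sqcup T_2$ of nonempty parts. These are premobiles, so the lemma gives labeled maps $M_i$ with $\Phi(M_i)=T_i$. Then $\Phi(M_1\sqcup M_2)=T$, and uniqueness gives $M=M_1\sqcup M_2$.

Next, let $M$ be connected, of genus $h$, with $V$ vertices, $E$ edges, $F$ faces and $s\ge1$ sources. The connected graph $T$ has $E$ edges and $V-s+F$ vertices, so its number of independent cycles is

$$E-(V-s+F)+1\;=\;2h+(s-1).\tag{2.1}$$

Both terms on the right are nonnegative. Hence *$T$ is a tree if and only if $M$ is planar and has a single source.*

Finally, every vertex of $M$ has a white corner, so the labels of $M$ are exactly the numbers read at the white vertices of $T$. The smallest of these is the minimum of the flags and of the numbers $n-1$, where $n$ runs over the vertex labels of $T$. For a mobile, this minimum is $0$ exactly when the mobile is well-labeled.

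By section 2.1, the bijection of the lemma thus restricts to a bijection between pointed maps and well-labeled mobiles. The correspondence of faces, vertices and edges is part of the construction. This proves the theorem. ∎

### 2.5. Generating series

We now derive the equations of Ref. [6], by the same decomposition of trees. Give weight $g_k$ to each white face of valence $k$, weight $\tilde g_k$ to each black one, and weight $y$ to each blocked edge. Mobiles are weighted accordingly. The argument applies to the class of all mobiles, with indices $i,j,n\in\mathbb Z$. It also applies to the class of positive mobiles, with $i,j\ge0$ and $n\ge1$.

Let $R_n-1$ count mobiles with a distinguished spoke at a vertex labeled $n$. Deleting such a spoke leaves, at its labeled end, either a lone vertex or a mobile in which we distinguish the next spoke clockwise. This part is therefore counted by $R_n$.

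Cutting a flagged edge leaves two halves. We let each half keep the flags, and the weight $y$ if the edge is marked. Let $B_{ij}$ count the halves containing the black end of an unmarked edge that reads $(i,j)$ at its white end. Let $W_{ij}$ count the halves containing the white end of an unmarked edge that reads $(i,j)$ at its black end. Define $\tilde B_{ij}$ and $\tilde W_{ij}$ likewise for marked edges, and set

$$(\mathbf Q_\circ)_{ij}=R_i\,\delta_{j,i-1}+B_{ij}+\tilde B_{ij},\qquad
(\mathbf Q_\bullet)_{ij}=\delta_{j,i+1}+W_{ij}+\tilde W_{ij}.\tag{2.2}$$

These entries count one side of a white or black polygon, traversed clockwise from label $i$ to label $j$, together with the subtree attached to that side. Once one side of a $k$-gon is singled out, the other $k-1$ form a walk, and their subtrees are independent. Using (R1) for unmarked edges, we obtain

$$\begin{aligned}
R_n&=1+R_n\sum_k g_k\,(\mathbf Q_\circ^{k-1})_{n-1,n},\\
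B_{ij}&=\mathbf 1_{j\ge i}\sum_k\tilde g_k\,(\mathbf Q_\bullet^{k-1})_{ij},
&\tilde B_{ij}&=y\sum_k\tilde g_k\,(\mathbf Q_\bullet^{k-1})_{ij},\\
W_{ij}&=\mathbf 1_{j\le i}\sum_k g_k\,(\mathbf Q_\circ^{k-1})_{ij},
&\tilde W_{ij}&=y\sum_k g_k\,(\mathbf Q_\circ^{k-1})_{ij}.
\end{aligned}\tag{2.3}$$

Every term of these sums carries a factor $g_k$ or $\tilde g_k$, so the equations determine all the series by induction on the total degree in these variables. The same induction shows that each monomial occurs on finitely many diagonals, so the matrix products are well defined.

For the class of all mobiles, the series are invariant under translation of the labels. Write $R=R_n$ and $B_\ell=B_{n,n+\ell}$, and similarly for the others. Put $Q_\circ(z)=\sum_\ell(\mathbf Q_\circ)_{n,n+\ell}\,z^\ell$, and define $Q_\bullet(z)$ in the same way. Equations (2.2) and (2.3) become the closed system

$$\boxed{\begin{aligned}
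Q_\circ(z)&=\frac Rz+\sum_k\tilde g_k\,[Q_\bullet(z)^{k-1}]_+ +y\sum_k\tilde g_k\,Q_\bullet(z)^{k-1},\\
Q_\bullet(z)&=z+\sum_k g_k\,[Q_\circ(z)^{k-1}]_- +y\sum_k g_k\,Q_\circ(z)^{k-1},\\
R&=1+R\sum_k g_k\,[z^{-1}Q_\circ(z)^{k-1}]_0,
\end{aligned}}\tag{2.4}$$

where $[\cdot]_+$, $[\cdot]_-$ and $[\cdot]_0$ keep the nonnegative powers of $z$, the nonpositive powers and the constant term.

Each mobile has exactly one well-labeled translate. By the theorem, pointed maps with a distinguished unblocked edge, and those with a distinguished blocked edge, are therefore counted respectively by

$$R-1+\sum_{\ell\ge0}B_\ell W_{-\ell}
\qquad\text{and}\qquad
\frac1y\sum_{\ell\in\mathbb Z}\tilde B_\ell\tilde W_{-\ell}.\tag{2.5}$$

Ref. [6] keeps the constant term of $R$ in the first expression. For positive mobiles, the same translation shows that $R_n-1$ counts pointed maps with a distinguished rising edge of level at most $n$.

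The mobile displays the cyclic sequence of sides of each face, as well as the two faces along each blocked edge. Restrictions on the blocked sides of a face, or on the particles occupying the two faces along a blocked edge, therefore pass unchanged to mobiles. These are the restrictions used in Ref. [6] for forests, hard particles and the Ising model.

## 3. Application to the successor rule

The theorem is proved, but Ref. [6] also describes the inverse by chords, and we now check that description. Call *sector* the angle between two consecutive spokes at a labeled vertex, and give it the label of that vertex. Sectors are the labeled corners of Ref. [6]. The *contour* of $T$ is the walk which, on reaching a vertex along an edge, leaves it along the next edge clockwise.

For a well-labeled mobile, the rule is as follows. A flag labeled $n$, or a sector labeled $n+1$, has as *successor* the next sector labeled $n$ along the contour if $n\ge1$, and an added origin if $n=0$. Each flag and each sector is joined to its successor by a chord, without crossings. The two chords at each flagged edge are then fused into one edge.

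Draw $M$ and $T=\Phi(M)$ together. For a fan $A$, let $\sigma(A)$ be the sector which extends clockwise from the spoke of $A$ to the next spoke. It contains the edge ends that separate consecutive corners of $A$, and the head of the rising edge at which $A$ ends.

While it turns around a white or black vertex, the contour faces successive corners of the polygon. After a corner $x$ labeled $n$, it meets the next side clockwise in that polygon. This is the incoming side of $x$ if $x$ is white and the outgoing side if $x$ is black, hence the side at which $x$ begins in rule (S). There are three cases.

- **(a)** The side is not rising. The contour follows the flagged edge, passes a flag labeled $n$, and reaches the corner preceding $x$ around the same vertex of $M$.
- **(b)** It is the black side of a rising edge $e$. The contour reaches the black corner at the head of $e$. This is the last corner of the fan of level $n+1$ that ends at $e$.
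- **(c)** It is the white side of a rising edge, so $x$ is the first corner of a fan $A$. The contour follows the spoke and visits $\sigma(A)$. It returns along the next spoke, which belongs to the edge $e$ at which $A$ ends. It then passes the white side of $e$ and reaches the white corner at the tail of $e$.

We deduce the following.

> **(∗)** *If a corner $x$ labeled $n$ is not the first corner of a fan, the contour leads from $x$ to the corner preceding $x$ around its vertex. The corners and sectors visited in between belong to fans of levels greater than $n$.*

The proof is by descending induction on $n$. Case (a) is immediate. In case (b), the induction hypothesis takes the contour backwards through the fan ending at $e$, up to its first corner. By (c), it then comes down to the white corner at the tail of $e$, which is the corner preceding $x$. This proves (∗).

In particular, starting from any corner of a fan $A$ of level $n$, the next sector labeled $n$ is $\sigma(A)$.

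Now let $M$ be a pointed map, so that every corner with a positive label lies in a fan. Cut each non-rising edge where $T$ crosses it. The edges of $M$ become non-crossing arcs in the complement of $T$. There is one half-edge for each flag, and one rising edge for each sector, namely the rising edge whose head lies in that sector.

- A flag labeled $n\ge1$ is passed, by (a), between two consecutive corners of a fan $A$. Its successor is thus $\sigma(A)$, which is where its half-edge ends.
- Take a sector labeled $n+1\ge2$, containing the head of the rising edge $e$. By (c), it is followed by a corner at the tail of $e$, in a fan $A$ of level $n$. Its successor is thus $\sigma(A)$, which contains the tail of $e$.
- The remaining arcs end at the only vertex labeled $0$, the origin.

So the arcs are exactly the chords of the successor rule. Their non-crossing drawing is unique up to homeomorphism: the chords to the origin cut the complement of $T$ into disks, in which non-crossing chords are determined by their ends. The successor rule therefore returns $M$.

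## 4. Conclusion

The proof rests on one observation: when the levels above $n$ have been glued, gluing level $n$ is the same as arranging its spokes around labeled vertices. Blocked edges need no separate treatment, since they are glued at the outset with all other non-rising edges. Distances enter only through the uniqueness of the source, and planarity only through eq. (2.1).

## Appendix A. Higher genus and several sources

Statement (∗) was proved without planarity. Let $M$ be any connected labeled map, of genus $h$ and with $s$ sources. The graph $T=\Phi(M)$ may now have several contours, which are the faces of the map defined by its cyclic orders.

By (∗) and (c), a contour passing through a fan of level $n$ later reaches a corner labeled $n-1$. Labels cannot decrease forever, so every contour reaches a ring, that is, the set of corners of a source. By (∗), it then goes around this ring and closes up without meeting any other ring. Hence $T$ has exactly $s$ faces, and its Euler characteristic is

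$$(V-s+F)-E+s=2-2h.$$

The gluing lemma thus gives a bijection between connected labeled maps of genus $h$ with $s$ sources and connected premobiles of genus $h$ with $s$ faces. For $s=1$ and no blocked edges, this is the bijection of Ref. [7]. The correspondence between sources and faces is that of Refs. [14,15], here with blocked edges.

## References

[1] W. T. Tutte, *A census of planar maps*, Canad. J. Math. **15** (1963) 249–271.

[2] E. Brézin, C. Itzykson, G. Parisi and J.-B. Zuber, *Planar diagrams*, Comm. Math. Phys. **59** (1978) 35–51.

[3] R. Cori and B. Vauquelin, *Planar maps are well labeled trees*, Canad. J. Math. **33** (1981) 1023–1042.

[4] G. Schaeffer, *Conjugaison d'arbres et cartes combinatoires aléatoires*, PhD thesis, Université Bordeaux I (1998).

[5] J. Bouttier, P. Di Francesco and E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. **11** (2004) R69, arXiv:math/0405099.

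[6] J. Bouttier, P. Di Francesco and E. Guitter, *Blocked edges on Eulerian maps and mobiles: application to spanning trees, hard particles and the Ising model*, J. Phys. A **40** (2007) 7411–7440, arXiv:math/0702097.

[7] G. Chapuy, *Asymptotic enumeration of constellations and related families of maps on orientable surfaces*, Combin. Probab. Comput. **18** (2009) 477–516, arXiv:0805.0352.

[8] G. Chapuy, M. Marcus and G. Schaeffer, *A bijection for rooted maps on orientable surfaces*, SIAM J. Discrete Math. **23** (2009) 1587–1611.

[9] O. Bernardi and É. Fusy, *Unified bijections for planar hypermaps with general cycle-length constraints*, Ann. Inst. Henri Poincaré D **7** (2020) 75–164, arXiv:1403.5371.

[10] M. Albenque, L. Ménard and N. Tokka, *Blossoming bijection for bipartite maps: a new approach via orientations and applications to the Ising model*, arXiv:2511.03680.

[11] M. Albenque and J. Bouttier, *The slice decomposition of planar hypermaps*, arXiv:2509.06850.

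[12] O. Bernardi, *Bijective counting of tree-rooted maps and shuffles of parenthesis systems*, Electron. J. Combin. **14** (2007) R9.

[13] O. Bernardi and G. Chapuy, *A bijection for covered maps, or a shortcut between Harer–Zagier's and Jackson's formulas*, J. Combin. Theory Ser. A **118** (2011) 1718–1748, arXiv:1001.1592.

[14] G. Miermont, *Tessellations of random maps of arbitrary genus*, Ann. Sci. Éc. Norm. Supér. **42** (2009) 725–781.

[15] J. Bouttier, É. Fusy and E. Guitter, *On the two-point function of general planar maps and hypermaps*, Ann. Inst. Henri Poincaré D **1** (2014) 265–306, arXiv:1312.0502.

[16] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press (2001).
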